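\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\eps}{\varepsilon}
\newcommand{\artanh}{\tanh^{-1}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\begin{center}
{\Large\bf Radiative tritium \boldmath{$\beta$}--decay to all orders\\[3pt]
in the Coulomb field, and the neutrino mass}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.3in}

\begin{abstract}\noindent
The outer radiative correction to the $^3$H $\beta$-spectrum is known through two loops in an expansion about a free electron, although the Coulomb parameter $Z\alpha/\beta$ grows without bound as the electron velocity $\beta$ falls. We compute the one-photon correction, real and virtual, to all orders in $Z\alpha/\beta$ for a slow electron. The result holds for any neutrino mass and allows soft photons to be recorded with the electron. It fixes the shape of the spectrum of a static point nucleus through third order in $\alpha\sim\beta$. It reproduces the low-velocity behavior of the recent ${\cal O}(Z\alpha^2)$ calculations and gives the leading energy dependence of the three-loop, ${\cal O}(Z^2\alpha^3)$ term in closed form. We also show that omitting the radiative correction from an idealized fit to the last $W$ of the spectrum shifts $m_\nu^2$ by an amount between $-1.1\cdot10^{-4}\,W^2$ and zero, however the data are weighted.
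\end{abstract}

\vspace{.3in}

Oscillation experiments establish that neutrinos have mass but measure only differences of squared masses. The scale itself is sought most directly in the electron energy spectrum of tritium $\beta$-decay, from which KATRIN finds $m_\nu<0.45$ eV~\cite{katrin}; cyclotron radiation spectroscopy is being developed to go further~\cite{p8}. The entire spectrum is also to be measured, in a search for keV sterile neutrinos with mixing probabilities as small as $10^{-6}$~\cite{mertens,tristan}. The theoretical shape is therefore needed far below the endpoint, where the electron is slow and its wave function is strongly distorted. Our aim is to obtain the radiative correction in this regime. We first recall what is known.

We treat the nucleus as a static point charge, set $\hbar=c=1$, and consider a single neutrino mass eigenstate. Let $E_e=m_e+T$, $p$, and $\beta$ be the energy, momentum, and velocity of the electron. Let $\eps=E_e^{\rm max}-E_e$, where $E_e^{\rm max}$ is the endpoint for a massless neutrino. We write
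\beq
\frac{d\Gamma}{dE_e}=\frac{G_F^2}{2\pi^3}|{\cal M}|^2\,\varrho(E_e)\,\Psi\,,\qquad
\varrho(E_e)=F(Z,E_e)\,p\,E_e\,,
\label{spec}
\eeq
with $F$ the Fermi function of the Dirac equation and $Z=2$. Without radiation $\Psi$ is the neutrino phase space,
\beq
\Phi(\eps)=\eps\sqrt{\eps^2-m_\nu^2}\;\Theta(\eps-m_\nu)\,.
\eeq
Sirlin computed the ${\cal O}(\alpha)$ correction to $\Psi$ for $m_\nu=0$~\cite{sirlin}. Gardner, Bernard, and Mei{\ss}ner~\cite{gbm} generalized it to a detector which adds photons of energy below $\Delta E$ to the electron, thereby interpolating between the results of Sirlin and of Vogel~\cite{vogel}. They argued that its neglect drives the fitted $m_\nu^2$ negative, but could not determine by how much. The KATRIN model~\cite{kleesiek} includes the correction as a multiplicative factor, with soft photons summed following Repko and Wu~\cite{repko}. The ${\cal O}(Z\alpha^2)$ term~\cite{sirzuc} has lately been recomputed in effective field theory~\cite{cao1,crosas1}, and the full two-loop correction is now available~\cite{cao2,crosas2}. At ${\cal O}(Z^2\alpha^3)$ the ultraviolet and electron-mass logarithms are known~\cite{hill,cao1}, and this order is named in Ref.~\cite{crosas2} as one of the largest missing corrections.

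In these calculations the Coulomb field is summed to all orders in $F$ but is absent from, or enters to first order in, the radiative correction. For a slow electron the expansion parameter is
\beq
\eta=Z\alpha/\beta\,,
\eeq
which is $0.056$ at the tritium endpoint and $0.23$ at $T=1$ keV, and diverges at threshold. We shall keep $\eta$ arbitrary. Our method descends from Bethe's treatment of the Lamb shift~\cite{bethe}, in its effective-theory form~\cite{nrqed}. The closest precedent is the calculation of the ultrasoft correction to heavy-quark production near threshold~\cite{kp,bkp,bk}. There the radiation is summed inclusively, whereas here we must separate the energy of the electron from that of the photon.

The dependence on $m_\nu$ and $\Delta E$ can be settled first. The neutrino is neutral and is emitted at a point. Summing over its spin and direction reduces its density matrix, which stands between chiral projectors, to $E_\nu\gamma^0$. Its mass therefore enters only through $\Phi(E_\nu)$, to all orders in $\alpha$. Let $K(E_e,\omega)\,d\omega/\omega$ be the rate for emitting a photon of energy $\omega$, divided by the non-radiative rate at the same final electron and neutrino energies. Let $V(E_e)+A\ln(2\delta/m_e)$ be the relative correction from virtual photons and from real photons below an infinitesimal energy $\delta$, where $A=K(E_e,0)$. Neither $K$ nor $V$ depends on $m_\nu$ or $E_e^{\rm max}$. With the prescription of Ref.~\cite{gbm}, and for $\Delta E<T$,
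\begin{align}
\Psi={}&\Phi(\eps)\left\{1+V+A\ln\frac{2\Delta E}{m_e}
+\int_0^{\Delta E}\frac{d\omega}{\omega}\left[\frac{\varrho(E_e-\omega)}{\varrho(E_e)}K(E_e-\omega,\omega)-A\right]\right\}\nonumber\\
&+\int_{\Delta E}^\infty\frac{d\omega}{\omega}\,K(E_e,\omega)\,\Phi(\eps-\omega)\,.
\label{master}
\end{align}
For an instrument which responds to the electron alone, such as an electrostatic filter, one takes $\Delta E\to0$ and folds in the resolution afterwards.

For a free electron, with $b=\artanh\beta/\beta$ and $M$ the proton mass, we have~\cite{kub,sirlin}
\begin{align}
K_0&=A\left(1+\frac{\omega}{E_e}\right)+\frac{\alpha b}{\pi}\frac{\omega^2}{E_e^2}\,,\qquad A=\frac{2\alpha}{\pi}(b-1)\,,\nonumber\\
V_0&=\frac{\alpha}{2\pi}\left\{3\ln\frac{M}{m_e}-\frac34+2b(1+\beta^2)
-\frac4\beta\left[{\rm Li}_2\!\left(\frac{2\beta}{1+\beta}\right)+(\artanh\beta)^2\right]\right\}.
\label{free}
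\end{align}
The last integral of Eq.~(\ref{master}) is then elementary. Putting $\eps-\omega=m_\nu\cosh t'$, we find that it equals $AI_0+AI_1/E_e+\alpha bI_2/(\pi E_e^2)$, with
\begin{align}
I_0&=\eps p_0\ln\frac{\eps\eps_1+p_0p_1-m_\nu^2}{m_\nu\Delta E}-\Big(\eps+\frac{\eps_1}{2}\Big)p_1-\Big(\eps^2-\frac{m_\nu^2}{2}\Big)t_1\,,\nonumber\\
I_1&=\frac{p_1^3}{3}\,,\qquad
I_2=\Big(\frac{\Delta E}{3}+\frac{\eps_1}{12}\Big)p_1^3-\frac{m_\nu^2\eps_1p_1}{8}+\frac{m_\nu^4t_1}{8}\,.
\label{massive}
\end{align}
Here $p_0=\sqrt{\eps^2-m_\nu^2}$, $\eps_1=\eps-\Delta E=m_\nu\cosh t_1$, and $p_1=m_\nu\sinh t_1$; the integral vanishes if $\eps_1<m_\nu$. Letting $m_\nu\to0$ returns the function ${\cal I}(\Delta E,E_e)$ of Ref.~\cite{gbm}, and letting $\Delta E\to0$ as well turns Eq.~(\ref{master}) into Sirlin's result.

We now restore the Coulomb field. We count $\alpha$, $Z\alpha$, $\beta$, and $\sqrt{\omega/m_e}$ as quantities of a common order $v$, and we work through ${\cal O}(v^3)$, not counting logarithms. Energy-independent factors are absorbed in $|{\cal M}|^2$. The radiative terms which depend on energy begin at ${\cal O}(\alpha v^2)$, so in computing them we may put $p=m_e\beta$ and $T=p^2/2m_e$, and use
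\beq
H=\frac{{\bf p}^2}{2m_e}-\frac{Z\alpha}{r}\,,\qquad a=Z\alpha m_e\,,\qquad C=\frac{2\alpha}{3\pi m_e^2}\,,\qquad A_0=Cp^2\,.
\eeq
Note that $A_0$ is the small-$\beta$ limit of $A$. In Coulomb gauge the static nucleus does not couple to transverse photons. The electron is created in the state $|0\rangle$ localized at the origin, and it radiates through its dipole coupling.

We divide the photons at an energy $\Lambda$, with $T\ll\Lambda\ll m_e$. Those above $\Lambda$, and virtual pairs, act locally, and to our order they have two effects. First, they produce the Lamb-shift potential~\cite{bs}
\beq
\delta H=\frac{4Z\alpha^2}{3m_e^2}\left(\ln\frac{m_e}{2\Lambda}+\frac{19}{30}\right)\delta^3({\bf r})\,,
\label{lamb}
\eeq
which includes the anomalous moment and vacuum polarization; the accompanying spin-orbit term vanishes in the $s$-wave. Second, they renormalize the operators, with at most two derivatives, which create the electron. The $s$- and $p$-waves do not interfere in the energy spectrum. The operator ${\bf p}^2$ gives a relative contribution $p^2+{\rm const}$ by the Schr\"odinger equation, and the $p$-wave operator gives $p^2+a^2$ by Eq.~(\ref{measure}) below. These operators thus supply a factor $c_0+c_1\beta^2$. At ${\cal O}(\alpha)$ the coefficient $c_1$ is independent of $Z$, so we can fix it at $Z=0$. The remaining ${\cal O}(v^2)$ terms are non-radiative and are contained in $\varrho$. Since $\Lambda$ cancels in the sum of all contributions, we shall set $\Lambda=m_e/2$ in the formulae.

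To treat the photons below $\Lambda$ we need one matrix element. Let $\kappa=\sqrt{-2m_ez}$, with $\re\kappa>0$. The Coulomb Green function with one point at the origin is~\cite{hostler}
\beq
\langle{\bf r}|(z-H)^{-1}|0\rangle=-\frac{m_e}{2\pi}\int_\kappa^\infty ds\,e^{-sr}\,w(s,-\kappa^2)\,,\qquad
w(s,q^2)=\exp\int_s^\infty\frac{2a\,ds'}{s'^2+q^2}\,.
\label{green}
\eeq
At $r\to0$ it becomes $G(z)=(m_e/2\pi)[\kappa+2a\ln\kappa+2a\psi(1-a/\kappa)]$, apart from a real, divergent constant. For $z=T+i0$ we have $\kappa=-ip$, and
\beq
\rho_0\equiv-\frac{\im G}{\pi}=\frac{m_ep}{2\pi^2}F_0(\eta)\,,\qquad
\re G=\frac{m_ea}{\pi}\left[\ln\beta+\Xi(\eta)\right]+{\rm const}\,,
\label{reim}
\eeq
where, with $\gamma_E$ Euler's constant,
\beq
F_0(\eta)=\frac{2\pi\eta}{1-e^{-2\pi\eta}}\,,\qquad
\Xi(\eta)=\re\psi(1+i\eta)+\gamma_E=\sum_{n\ge1}\frac{\eta^2}{n(n^2+\eta^2)}\,.
\eeq

The dipole coupling leads to $p$-wave states $|q\rangle$ of energy $E_q=q^2/2m_e$; the bound states have $q^2=-a^2/n^2$. Normalize the radial function by $R_q\simeq r$ at the origin, and let $Y(s)=\int_0^\infty dr\,r^2e^{-sr}R_q$. The radial equation becomes $(s^2+q^2)Y'=(2a-4s)Y$, so that $Y=6/[(s^2+q^2)^2w(s,q^2)]$. Applying ${\bf p}$ to Eq.~(\ref{green}) and projecting on $|q\rangle$, we obtain
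\beq
\langle q|{\bf p}\,(z-H)^{-1}|0\rangle=\frac{\langle q|{\bf p}|0\rangle}{z-E_q}\,J\,,
\eeq
where
\begin{align}
J&=2(\kappa^2+q^2)\int_\kappa^\infty\frac{s\,ds}{(s^2+q^2)^2}\,\frac{w(s,-\kappa^2)}{w(s,q^2)}\nonumber\\
&=1+2a(\kappa^2+q^2)\int_\kappa^\infty\frac{ds}{(s^2+q^2)^2}\,\frac{w(s,-\kappa^2)}{w(s,q^2)}\,.
\label{Jdef}
\end{align}
The second form follows on integrating by parts. In the variable $u=(s^2-\kappa^2)/(s^2+q^2)$ the first form is simply $\int_0^1du$ of the ratio of the $w$'s, whose logarithmic derivative with respect to $u$ is $-a/(us)$. Hence for $\kappa=-ip$ and $x=q/p$,
\beq
J=\cJ(\eta,x)\equiv\int_0^1du\,\exp\left[i\eta\int_u^1\frac{du'}{u'}\,\frac{\sqrt{1-u'}}{\sqrt{1-u'x^2+i0}}\right].
\label{J}
\eeq
As $x\to1$ from either side $\cJ\to1/(1-i\eta)$, with corrections of order $(1-x)\ln|1-x|$.

The sum over states weighted by $|\langle q|{\bf p}|0\rangle|^2$ defines a measure $d\mu$. From the Coulomb wave functions at the origin~\cite{bs} it is $(q^2+a^2)\rho_0(E_q)\,dE_q$ in the continuum, and it gives the weight $a^5(n^2-1)/(\pi n^5)$ to the $n$th level. Writing $d\mu=\rho_0(T)\,p^2\,T\,d\hat\mu$, we have
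\beq
\int d\hat\mu\,f(x^2)=\int_0^\infty dx\,2x^2(x^2+\eta^2)\frac{F_0(\eta/x)}{F_0(\eta)}f(x^2)
+\frac{4\pi\eta^5}{F_0(\eta)}\sum_{n\ge2}\frac{n^2-1}{n^5}f\!\left(-\frac{\eta^2}{n^2}\right).
\label{measure}
\eeq

Real emission follows at once. Energy $z$ deposited at the origin produces a photon and the state $|q\rangle$ with spectral density $C\,d\mu\,|J|^2/\omega$, where $\omega=z-E_q$. Setting $q=p$ and $z=T+\omega$, and retaining the terms of Eq.~(\ref{free}) which are of higher order in $v$, we find
\beq
K=K_0+A_0\,({\cal C}-1)\,,\qquad
{\cal C}=(1+\eta^2)\,|\cJ(\eta\xi,\xi)|^2\,,\qquad \xi=\sqrt{\frac{T}{T+\omega}}\,.
\label{real}
\eeq
Coulomb effects in inner bremsstrahlung have a long history~\cite{lewis}; the advantage of Eq.~(\ref{J}) is that for $x<1$ it is the average of a pure phase $e^{i\theta}$. It follows that ${\cal C}$ is even in $Z$. This extends, for slow electrons, the observation~\cite{cao1,crosas1} that $K$ has no correction linear in $Z\alpha$. Moreover $|d\theta/d\ln u|\le\eta\xi$, and $\ln u$ has unit variance. Using $|\cJ|^2=\langle\cos[\theta(u)-\theta(u')]\rangle$, we obtain
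\beq
(1+\eta^2)(1-\eta^2\xi^2)\le{\cal C}\le1+\eta^2\,.
\eeq
Finally ${\cal C}\to1$ as $\omega\to0$, so the soft-photon coefficient $A$ is unchanged.

For the virtual correction we use unitarity. After mass renormalization the photons below $\Lambda$ give the electron the self-energy $C\,{\bf p}\,(H-z)\ln[1+\Lambda/(H-z)]\cdot{\bf p}$. We keep intermediate momenta $q<P$, with $p,a\ll P\ll\sqrt{m_e\Lambda}$, and shall verify that the rest change only the normalization. Then
\beq
\delta G(z)=C\int^Pd\mu\,\frac{J^2}{E_q-z}\,\ln\frac{\Lambda}{E_q-z}\,.
\label{dG}
\eeq
The square of $J$ appears, rather than its squared modulus, because the radial functions are real. The quantity $-\im\delta G(T+i0)/\pi$ is the correction to the rate at total energy $T$, shared in any way between electron and photon. Subtracting from it the real emission with $\omega>\delta$ leaves the correction we seek, which we call $\rho_0U$.

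In the interval $|E_q-T|<\delta$ we may replace $(1+\eta^2)J^2$ by $(1+i\eta)^2/(1+\eta^2)$ and use
\beq
\int_{-\delta}^{\delta}\frac{dy}{y-i0}\,\ln\frac{\Lambda}{y-i0}=i\pi\ln\frac\Lambda\delta-\frac{\pi^2}{2}\,.
\eeq
For $E_q<T-\delta$ the logarithm in Eq.~(\ref{dG}) has imaginary part $\pi$. This gives a term in $\re J^2$, which combines with the subtracted $|J|^2$ to leave $-2(\im J)^2$. Thus, with $X=P/p$ and ${\cal P}$ denoting the principal value,
\begin{align}
\frac{U}{A_0}={}&-\frac{1-\eta^2}{1+\eta^2}\ln\frac\Lambda\delta+\frac{\pi\eta}{1+\eta^2}
-2\int_{x^2<1-\delta/T}d\hat\mu\,\frac{(\im\cJ)^2}{1-x^2}\nonumber\\
&-\frac1\pi\,{\cal P}\!\int^Xd\hat\mu\,\frac{\im\cJ^2}{x^2-1}\,\ln\frac{\Lambda}{T|x^2-1|}\,.
\label{U}
\end{align}
The third term contains $[2\eta^2/(1+\eta^2)]\ln\delta$, so the total coefficient of $\ln\delta$ is unity for every $\eta$, as Eq.~(\ref{real}) requires. At $Z=0$ we have $U=A_0\ln(2\delta/m_e)$. The local factor $c_0+c_1\beta^2$ is therefore $1+V_0$, up to normalization.

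To examine large $q$, take the contour in the second form of Eq.~(\ref{Jdef}) from $-ip$ to a fixed point on the positive real axis, and then along that axis. Only the first leg contributes to $\im J$. On it $1/w(s,q^2)=e^{-\pi a/q}[1+{\cal O}(q^{-2})]$, while $\im\int ds\,w(s,p^2)=pF_0(\eta)$ by Eqs.~(\ref{green}) and (\ref{reim}). Hence
\beq
\im\cJ=\frac{2\eta F_0(\eta)}{x^2}\left[1-\frac{\pi\eta}{x}+{\cal O}(x^{-2})\right],\qquad
\re\cJ=1+\frac{\pi\eta}{2x}+{\cal O}(x^{-2}\ln x)\,,
\eeq
and
\beq
d\hat\mu\,\frac{\im\cJ^2}{x^2-1}=\left[8\eta+\frac{4\pi\eta^2}{x}+{\cal O}(x^{-2}\ln x)\right]dx\,.
\label{uv}
\eeq
Multiplied by $A_0$, the first two terms become $C(8a+4\pi a^2/q)\,dq$, which is independent of $T$. Large momenta indeed affect only the normalization.

We can now separate the logarithms of $\beta$. Since $\Lambda/T=\beta^{-2}$, Eq.~(\ref{U}) reads
\beq
\frac{U}{A_0}=\ln\frac{2\delta}{m_e}-2(1+\sigma)\ln\beta+B(\eta)+\frac{16\eta}{\pi}X(\ln X-1)+4\eta^2\ln^2X\,,
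\label{split}
\eeq
where
\begin{align}
B(\eta)={}&\frac{\pi\eta}{1+\eta^2}
-2\lim_{d\to0}\left[\frac{\eta^2\ln d}{1+\eta^2}+\int_{x^2<1-d}d\hat\mu\,\frac{(\im\cJ)^2}{1-x^2}\right]\nonumber\\
&+\lim_{X\to\infty}\left[\frac1\pi\,{\cal P}\!\int^Xd\hat\mu\,\im\cJ^2\,\frac{\ln|x^2-1|}{x^2-1}
-\frac{16\eta}{\pi}X(\ln X-1)-4\eta^2\ln^2X\right]
\label{B}
\end{align}
is a finite function of $\eta$ alone, the continuum analogue of a Bethe logarithm. The coefficient $\sigma$ is
\beq
\sigma=-\frac{\im S(T+i0)}{\pi\rho_0\,p^2}\,,\qquad S(z)=\int^Pd\mu\,\frac{J^2}{E_q-z}\,,
\eeq
and it obeys a sum rule. Indeed $S$ is the expectation value of
\beq
{\bf p}\,(H-z)\cdot{\bf p}=\tfrac12\{{\bf p}^2,H-z\}+2\pi Z\alpha\,\delta^3({\bf r})
\eeq
between two Green functions. Thus $S=2\pi Z\alpha\,G^2+(\kappa^2+{\rm const})\,G$, plus a real polynomial in $z$. Only the constant and the polynomial depend on the regulator, and the dependence of the constant on $P$ is given by Eq.~(\ref{uv}). Using Eq.~(\ref{reim}) and dimensional analysis, we conclude that
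\beq
1+\sigma=4\eta^2\left[\Xi(\eta)+c-\ln2X\right]-\frac{8\eta X}{\pi}\,,
\label{sumrule}
\eeq
with $c$ a pure number. This also shows that the $\ln\Lambda$ multiplying $G^2$ in Eq.~(\ref{dG}) cancels that of Eq.~(\ref{lamb}).

To find $c$ we expand to second order in $a$ at real $\kappa$. Put $q/\kappa=t=\tan\phi$ and $s=\kappa/\tau$. The ratio of the $w$'s in Eq.~(\ref{Jdef}) is then $\exp\{(2a/q)[t\artanh\tau-\arctan t\tau]\}$. We use
\begin{gather}
\frac{2t^2\tau^2}{(1+t^2\tau^2)^2}=\frac{1}{1+t^2\tau^2}-\frac{d}{d\tau}\frac{\tau}{1+t^2\tau^2}\,,\nonumber\\
\int_0^1d\tau\,\artanh\tau\,\frac{d}{d\tau}\frac{\tau}{1+t^2\tau^2}=\cos^2\!\phi\,\ln(2\cos\phi)\,.
\end{gather}
Integrating the second relation over $t$ gives $t\int_0^1d\tau\,\artanh\tau/(1+t^2\tau^2)=D(\phi)$, where $D(\phi)=\int_0^\phi d\phi'\ln(2\cos\phi')$. The result is $J=1+(a/q)j_1+(a/q)^2j_2+\dots$, with
\begin{align}
j_1&=\frac{\phi}{\sin^2\phi}-\cot\phi\,,\nonumber\\
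j_2&=\frac{2D(\phi)}{\sin\phi\cos\phi}-\frac{\phi^2}{\sin^2\phi}+2\phi\cot\phi-2\ln(2\cos\phi)-1\,.
\label{j12}
\end{align}
Bound states first contribute at order $a^5$. The ${\cal O}(a^2)$ part of $\pi^2S/m_e$ is therefore $a^2\kappa\int dt\,\sin^2\!\phi\,(1+\pi^2/3+2\pi j_1+j_1^2+2j_2)$. We integrate by parts up to $t=P/\kappa$, using $D(\pi/2)=0$. Leaving aside terms which grow as a power of $P$, we find
\begin{gather}
\int dt\,\sin^2\!\phi=-\frac\pi2\,,\qquad
\int dt\,\sin^2\!\phi\;j_1=-1-2\ln\frac P\kappa\,,\nonumber\\
\int dt\,\sin^2\!\phi\,(j_1^2+2j_2)=\frac{11\pi}{2}+2\pi\ln\frac{P}{2\kappa}\,.
\end{gather}
Including the lower orders and the power terms, and omitting a real polynomial in $z$,
\beq
\frac{\pi^2S}{m_e}=\frac\pi2\kappa^3+\pi a\kappa^2\ln\kappa
+\pi a^2\kappa\left(3-\frac{\pi^2}{6}-2\ln\frac{2P}{\kappa}\right)-4aP(\kappa+2a\ln\kappa)+{\cal O}(a^3)\,.
\eeq
On setting $\kappa=-ip$ and dividing by $F_0=1+\pi\eta+\pi^2\eta^2/3+\dots$, the terms $\pi\eta$ and $\pi^2\eta^2/3$ cancel. We recover Eq.~(\ref{sumrule}), with $c=3/2$.

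We insert Eq.~(\ref{sumrule}) in Eq.~(\ref{split}). The cutoff then survives in $U$ only through a function of $\beta X=P/m_e$, which we absorb in the normalization. The potential of Eq.~(\ref{lamb}) adds a relative correction equal to its strength times $2\,\re G$, that is, $4A_0\eta^2(19/30)(\ln\beta+\Xi)$. Altogether $V=V_0+V_C$, with
\beq
V_C=\frac{2\alpha\beta^2}{3\pi}\left\{B(\eta)-4\eta^2\left[\ln^2\beta+\Big(\frac{71}{30}-2\ln2\Big)\ln\beta
+\Big(2\ln\beta-\frac{19}{30}\Big)\Xi(\eta)\right]\right\}.
\label{VC}
\eeq
Equations~(\ref{master}), (\ref{real}), and (\ref{VC}) are our principal result. They give the shape of the spectrum through ${\cal O}(v^3)$ for any $\eta$, any $m_\nu$, and any $\Delta E<T$.

Let us compare with fixed-order perturbation theory. Continuing $j_1$ to $\kappa=-ip$ yields $\im\cJ=\eta\,[x^{-2}+(x^2-1)\ell/x^3]+{\cal O}(\eta^2)$, where $\ell=\frac12\ln|(1+x)/(1-x)|$. The second line of Eq.~(\ref{B}) becomes $4\eta/\pi$ times the finite part of
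\beq
{\cal P}\!\int_0^Xdx\left[1+x\ell+\frac{1}{x^2-1}\right]\ln|x^2-1|\,.
\eeq
The first two terms have no finite part, as integration by parts shows. Folding $x\to1/x$ turns the third into $-2\int_0^1dx\,\ln x/(1-x^2)=\pi^2/4$. Hence $B=2\pi\eta+B_2\eta^2+{\cal O}(\eta^3)$. The number $B_2$ affects only the normalization, since $\beta^2\eta^2$ is constant. For real emission we set $\phi=iy$ in Eq.~(\ref{j12}), with $\tanh y=\xi$, and obtain ${\cal C}=1+\eta^2h(y)+{\cal O}(\eta^4)$, where
\begin{align}
h(y)={}&\Big(\coth y-\frac{y}{\sinh^2y}\Big)^2-1+4y\coth y-4\ln(2\cosh y)-\frac{2y^2}{\sinh^2y}\nonumber\\
&+\frac{4}{\sinh y\cosh y}\int_0^ydy'\,\ln(2\cosh y')\,.
\end{align}
This function vanishes for $\omega\ll T$ and tends to unity for $\omega\gg T$. For $\Delta E\to0$ the Coulomb field thus changes $\Psi$ by
\begin{align}
\frac{\delta\Psi}{\Phi(\eps)}={}&\frac43Z\alpha^2\beta
-\frac{8Z^2\alpha^3}{3\pi}\left[\ln^2\beta+\Big(\frac{71}{30}-2\ln2\Big)\ln\beta
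-\frac14\int_0^\infty\frac{d\omega}{\omega}\,h(y)\,\frac{\Phi(\eps-\omega)}{\Phi(\eps)}\right]\nonumber\\
&+{\rm const}+{\cal O}(\alpha\beta^2\eta^3,\,v^4)\,.
\label{three}
\end{align}
The term in square brackets is the three-loop correction to the shape at low velocity, which to our knowledge is new. For tritium its two logarithmic terms contribute $-0.6\cdot10^{-6}$ at the endpoint and $-6.6\cdot10^{-6}$ at $T=1$ keV. Their variation is comparable to the mixing probabilities sought in sterile-neutrino searches, though it is smooth in energy. When $\eta$ is not small, Eqs.~(\ref{real}) and (\ref{VC}) should be used unexpanded.

Three independent results test the calculation. First, the ${\cal O}(Z\alpha^2)$ correction $Z\alpha^2\hat g^{(2)}(\beta)$ is given in Eq.~(3.2) of Ref.~\cite{crosas2}. Expanding it at renormalization scale $m_e$, we find
\beq
\hat g^{(2)}=4\ln2-\frac{37}{8}+\frac43\beta+{\cal O}(\beta^2)\,,
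\eeq
in agreement with the first term of Eq.~(\ref{three}). One may therefore add $Z\alpha^2[\hat g^{(2)}(\beta)-\hat g^{(2)}(0)-4\beta/3]$ to $V$ without double counting. Second, for $\beta\to Z\alpha$ our double logarithm becomes the known $-(8/3\pi)\alpha(Z\alpha)^2\ln^2Z\alpha$ correction to the hyperfine splitting~\cite{hfs}, which also probes the density at the origin. Third, we can take residues at the bound-state poles instead of the discontinuity. The steps leading to Eq.~(\ref{VC}) then give for the logarithms in $\delta|\psi_n(0)|^2/|\psi_n(0)|^2$
\beq
-Ca^2\left[4L^2+2\Big(\frac1{n^2}+4c-4\ln2+4H_n\Big)L\right],\qquad
H_n=\sum_{k<n}\frac1k-\frac1n-\ln n\,,
\eeq
with $L=\ln(a/\sqrt{2m_e\Lambda})$. For a pair of particles of mass $m$ we set $Z=1$ and $m_e\to m/2$, and the $\overline{\rm MS}$ scheme at scale $m$ corresponds to $2\Lambda=me^{5/6}$. The coefficient of $(\alpha^3/\pi)\ln\alpha$ is then $-52/9-4/(3n^2)+8\ln2-16H_n/3$. This is the abelian term in Eq.~(13) of Ref.~\cite{bkp}, which confirms both the sum rule and $c=3/2$.

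We turn to the endpoint region, where $A=1.11\cdot10^{-4}$. For $\Delta E\to0$, Eq.~(\ref{master}) contains $A\ln(\eps-m_\nu)$, which calls for many-photon emission. Soft photons are emitted independently~\cite{yfs}, and we have seen that their intensity $A\,d\omega/\omega$ is unaffected by the Coulomb field. The distribution of the radiated energy has the Laplace transform
\beq
\exp\left[A\ln\frac{2\delta}{m_e}+A\int_\delta^\infty\frac{d\omega}{\omega}\,e^{-s\omega}\right]\;\to\;\left(\frac{e^{\gamma_E}m_es}{2}\right)^{-A}.
\eeq
It is thus proportional to $\omega^{A-1}/\Gamma(A)$, and it is to be convolved with $\Phi$. With $\eps'=\eps-m_\nu$ we have $\Phi=\sqrt{2m_\nu^3\eps'}\;{}_2F_1(-\frac32,\frac52;\frac32;-\eps'/2m_\nu)$, and the convolution gives
\beq
\Phi_A=\frac{\Gamma(\frac32)}{\Gamma(\frac32+A)}\left(\frac{2\eps'}{e^{\gamma_E}m_e}\right)^{A}\sqrt{2m_\nu^3\eps'}\;
{}_2F_1\!\left(-\frac32,\frac52;\frac32+A;-\frac{\eps'}{2m_\nu}\right).
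\label{resum}
\eeq
To include these photons one adds $\Phi_A$ to $\Psi$ and subtracts its expansion through first order in $A$. The exponent is that of Ref.~\cite{repko}, and it governs the true threshold $\eps=m_\nu$. For $\eps\gg m_\nu$ we have $\Phi_A\propto\eps^A[\eps^2-(1+A)(1+A/2)m_\nu^2/2]$. Multiplying $\Phi$ by the massless factor $\eps^A$ therefore overestimates $m_\nu^2$ there by a fraction $3A/2=1.7\cdot10^{-4}$, which is harmless.

We can also determine the shift in $m_\nu^2$ left open in Ref.~\cite{gbm}. Consider one final state and a known background. Suppose that data at three or more distinct points in $0<\eps\le W$ are fit by least squares, with arbitrary positive weights, to the uncorrected spectrum, with the normalization, $E_e^{\rm max}$, and $m_\nu^2$ free. We work to first order in $A$ and $m_\nu^2$, so that the fit function is a general quadratic in $\eps$ whose constant term is $-m_\nu^2/2$. We also freeze the slowly varying coefficients in Eq.~(\ref{master}) at the endpoint, which neglects terms of relative order $(W/T)\ln(m_e/W)$. The correction to be fit is then $A\int_{\Delta E}^\infty(d\omega/\omega)f_\omega(\eps)$ plus a multiple of $\eps^2$, where $f_\omega=(\eps-\omega)^2\,\Theta(\eps-\omega)$. If $Q_\omega$ is the best quadratic fit to $f_\omega$, then for $\Delta E<W$
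\beq
\delta m_\nu^2=-2A\int_{\Delta E}^W\frac{d\omega}{\omega}\,Q_\omega(0)\,.
\label{shift}
\eeq

We claim that $0\le Q_\omega(0)\le\omega^2$. The residuals are orthogonal to all quadratics, so by a standard argument~\cite{karlin} they either vanish or change sign at least three times. Hence $Q_\omega$ interpolates $f_\omega$ at points $0<e_1<e_2<e_3\le W$. In terms of divided differences, $Q_\omega(0)=e_1e_2e_3\,f_\omega[0,e_1,e_2,e_3]$, which is non-negative because $f_\omega''$ is non-decreasing. Next write $f_\omega=(\eps-\omega)^2-k(\eps)$, with $k=(\omega-\eps)^2\,\Theta(\omega-\eps)$. Newton's interpolation formula gives
\beq
\omega^2-Q_\omega(0)=k(e_1)-e_1\,k[e_1,e_2]+e_1e_2\,k[e_1,e_2,e_3]\,.
\eeq
Each term is non-negative, since $k$ is non-negative, non-increasing, and convex. This proves the claim, and thus
\beq
-A\,(W^2-\Delta E^2)\le\delta m_\nu^2\le0\,.
\label{bound}
\eeq

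The same bound holds for the integrated spectrum measured by an electrostatic filter. There $f_\omega=(\eps-\omega)^3\,\Theta(\eps-\omega)/3$, the fit is a cubic $Q_\omega$ vanishing at the origin, and $Q_\omega'(0)$ replaces $Q_\omega(0)$ in Eq.~(\ref{shift}). The cubic interpolates at $0,e_1,e_2,e_3$, so $Q_\omega'(0)=e_1e_2e_3\,f_\omega[0,0,e_1,e_2,e_3]\ge0$. With $k=(\omega-\eps)^3\,\Theta(\omega-\eps)/3$ we also have $Q_\omega'(0)-\omega^2=k[0,e_1]-e_1k[0,e_1,e_2]+e_1e_2k[0,e_1,e_2,e_3]$, in which no term is positive.

For the differential spectrum with uniform weight, projection on Legendre polynomials gives $Q_\omega(0)=\int_0^1dx\,(9-36x+30x^2)f_\omega(Wx)=\omega^2(1-\omega/W)^3$, whence
\beq
\delta m_\nu^2=-\frac{AW^2}{10}\left(1-\frac{\Delta E}{W}\right)^4\left(1+\frac{4\Delta E}{W}\right).
\eeq
For the case studied in Ref.~\cite{gbm}, $W=70$ eV and $\Delta E=4.4$ eV, this is $-0.05$ eV$^2$, and no weighting can give less than $-0.55$ eV$^2$. The sign found there is therefore general, while the value $-67$ eV$^2$, one of the two fits reported there, lies far outside the allowed range. Numerical studies of the full KATRIN response give a shift of magnitude about $(46~{\rm meV})^2$~\cite{kleesiek,formaggio}, which is also within Eq.~(\ref{bound}).

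In this letter we have carried the outer radiative correction to $^3$H $\beta$-decay to all orders in $Z\alpha/\beta$, for arbitrary neutrino mass and with soft photons recorded as in Ref.~\cite{gbm}. Real and virtual photons are governed by the single function $\cJ$ of Eq.~(\ref{J}). The spectrum follows from Eq.~(\ref{master}), with $K$ from Eq.~(\ref{real}) and $V=V_0+V_C$ from Eqs.~(\ref{free}) and (\ref{VC}). Its shape is complete through ${\cal O}(v^3)$ and includes the three-loop term of Eq.~(\ref{three}), which lies beyond the existing two-loop results. We have not computed the energy-independent constant at ${\cal O}(Z^2\alpha^3)$, which would matter for the lifetime, and beyond its first-order term $B(\eta)$ is given as a convergent integral which we have not evaluated numerically. Recoil, finite nuclear size, atomic screening and exchange, and molecular final states must be supplied separately~\cite{gbm,kleesiek,hayen}. We have not treated their interference with the radiative correction, and Eq.~(\ref{bound}) is proved for a single final state. The new Coulomb terms are too smooth to affect a sub-eV mass determination at the endpoint. They enter when the spectrum is to be described over its full range at the level of parts per million.

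\end{document}
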